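\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{trdeg}

\title{Contractions on excellent schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

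\begin{document}
\begin{abstract}
We show that Castelnuovo's criterion and Artin's theorem on the existence of contractions fail for excellent schemes. Over every perfect field we construct a regular excellent surface, with an ample line bundle, containing a $(-1)$-curve that cannot be blown down, even to an algebraic space. This answers a question in the Stacks Project. We also prove that a weak form of Castelnuovo's criterion survives in positive characteristic, but not in characteristic zero.
\end{abstract}
\maketitle

\section*{Introduction}
An \emph{exceptional curve of the first kind} on a noetherian scheme $X$ is an effective Cartier divisor $E$ which is a projective line over a field and has normal bundle $\Orb(-1)$. The Stacks Project asks whether every such curve arises by blowing up a regular point \cite[Tag 0C2I]{stacks}. The formal completion of $X$ along $E$ can always be blown down. If $X$ is of finite type over a field, M.~Artin's theorem \cite[Thm.~3.1]{artin} algebraizes this formal contraction in the category of algebraic spaces. We show that the finite type hypothesis cannot be replaced by excellence, in any characteristic.

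\begin{mainthm}\label{thm:A}
Fix a perfect field $k$ and an integer $n\geq 2$. Let $W$ be the blow-up of $\Aff^n_k$ at the origin, with exceptional divisor $E$. There is an affine morphism $X\to W$ with the following properties.
\begin{enumerate}
\item The scheme $X$ is integral, regular, and excellent, of dimension $n$. If $k$ has positive characteristic, then $X$ is $F$-finite.
\item The morphism $X\to W$ is a formal isomorphism along $E$.
\item If $U$ is an \'etale neighbourhood of $E$ in $X$ and $Y$ is an algebraic space, then no morphism $U\to Y$ that is locally of finite type maps $E$ to a point.
\end{enumerate}
\end{mainthm}

Since $X$ is affine over $W$, it is separated and has an ample line bundle. For $n=2$ the curve $E\subseteq X$ is exceptional of the first kind, so the answer to the question is negative. Note that $Y$ need not be noetherian, and that $U\to Y$ need not be proper or birational. In particular, $X$ is not of finite type over any ring.

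The same failure occurs for every blow-up supported at a point.

\begin{mainthm}\label{thm:B}
Fix a variety $Y_0$ of dimension at least $2$ over a perfect field. Let $X_0\to Y_0$ be the blow-up of a closed subscheme supported at one closed point, with exceptional divisor $Z$. There is an excellent scheme $X_1$ with an ample line bundle, and a formal isomorphism $X_1\to X_0$ along $Z$, with the following property: no morphism locally of finite type, from an \'etale neighbourhood of $Z$ in $X_1$ to an algebraic space, maps $Z$ to a point.
\end{mainthm}

Thus each of these formal modifications fails to be algebraizable on some excellent scheme.

In Theorem \ref{thm:A}, the divisor $E$ is still collapsed by the morphism $X\to\Aff^n_k$, which is not of finite type. Whether such a weak contraction must exist depends on the characteristic.

\begin{mainthm}\label{thm:C}
Let $X$ be an excellent scheme over a perfect field $k$, with an ample line bundle and an exceptional curve of the first kind $E$ that is $k$-isomorphic to $\PP^1_k$.
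\begin{enumerate}
\item If $k$ has positive characteristic, then some open neighbourhood of $E$ admits a $k$-morphism to the blow-up of $\Aff^2_k$ at the origin which identifies $E$ with the exceptional curve and is a formal isomorphism along it.
\item For $k=\C$, there is such a pair $(X,E)$, with $X$ integral and regular, such that $\Gamma(U,\Orb_X)=\C$ for every open neighbourhood $U$ of $E$.
\end{enumerate}
\end{mainthm}

\subsection*{Relation with other work}
Castelnuovo's criterion was extended to arithmetic surfaces by S.~Lichtenbaum \cite{licht} and I.~Shafarevich \cite{shaf}, and to projective schemes over noetherian rings by J.~Lipman \cite[Thm.~27.1]{lipman}. Further cases are treated in \cite[Tag 0C2I]{stacks}. Artin's theorem has been extended to algebraic spaces locally of finite type over a noetherian scheme whose local rings are G-rings \cite[Tag 0GH7]{stacks}. All of these results begin with a morphism, locally of finite type, to a base. By contrast, Artin's companion theorem on the existence of dilatations holds for noetherian algebraic spaces without reference to a base \cite[Tag 0ARB]{stacks}. Theorems \ref{thm:A} and \ref{thm:B} show that this asymmetry is unavoidable.

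Our schemes are built from subrings of power series rings. W.~Heinzer, C.~Rotthaus, and S.~Wiegand developed this technique, related the noetherian property to flatness away from a divisor, and constructed power series with such flatness properties \cite{hrw97,hrw}. Proposition \ref{prop:glue} is a global variant of their Noetherian Flatness Theorem. To obtain excellence, we take our power series from leaves of foliations. In characteristic zero the transcendence arguments are of the kind introduced by J.~Ax \cite{ax}. In positive characteristic the foliation is replaced by a tower of purely inseparable extensions; see \cite{grabowski} for this point of view. The obstruction to contracting $E$ is an infinitesimal deformation of the punctured leaf whose poles along $E$ are unbounded.

The proof of Theorem \ref{thm:C}(1) cannot use Serre vanishing on $X$. We produce sections of adjoint bundles with the Cartier operator, as in \cite{schwede}, and follow them in Newton--Okounkov bodies \cite{kk}, which here are unbounded. Repeated passage to interior lattice points is the toric form of iterated adjunction; see \cite{hs}.

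\subsection*{Outline}
In \S\ref{sec:glue}, we attach an exceptional divisor to a scheme along a formal germ. In \S\ref{sec:leaves}, we construct suitable germs. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:AB}. In \S\ref{sec:cartier}, we study subfields of a power series field in positive characteristic. Theorem \ref{thm:C} is proved in \S\ref{sec:C}.

\subsection*{Assumptions, conventions, and notations}
Excellent schemes are noetherian. Algebraic spaces are quasi-separated. A variety is an integral separated scheme of finite type over a field. A morphism $X'\to X$ is a \emph{formal isomorphism} along a closed subscheme $Z\subseteq X$ if it is an isomorphism over every infinitesimal neighbourhood of $Z$; we then identify $Z$ with its preimage. An \emph{\'etale neighbourhood} of $Z$ is an \'etale morphism of schemes $U\to X$ together with a lift of $Z\to X$ to $U$.

Throughout, $k$ is a perfect field and $n\geq2$. We write $A=k[[x_1,\dots,x_n]]$, with maximal ideal $\m$ and partial derivatives $\partial_j$. Let $W$ and $E$ be as in Theorem \ref{thm:A}, and put
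\[
W_A=W\times_{\Aff^n_k}\spec A.
\]
Then $W_A\setminus E=\spec A\setminus\{\m\}$. As $W_A$ is proper over the local ring $A$, its only open subset containing $E$ is $W_A$ itself.

\section{Gluing}\label{sec:glue}
All of our examples come from the following construction. The scheme $T$ is not assumed to be noetherian.

\begin{prop}\label{prop:glue}
Fix a quasi-compact separated $k$-scheme $T$, a locally principal closed subscheme $D\subseteq T$, and an affine $k$-morphism $g\colon W_A\to T$. Suppose that
\begin{enumerate}
\item[(a)] $g^{-1}(D)=E$ as schemes, and $g|_E$ is a closed immersion;
\item[(b)] $T\setminus D$ is noetherian, integral, and regular, and $W_A\setminus E\to T\setminus D$ is flat.
\end{enumerate}
For an open $\spec P\subseteq T$ on which $D=V(t)$, write $g^{-1}(\spec P)=\spec Q$ and
\begin{equation}\label{eq:C}
C=\{f\in P[1/t] : g^*f\in Q\}.
\end{equation}
The schemes $\spec C$ glue to a factorization $W_A\to X\to T$ with these properties.
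\begin{enumerate}
\item The morphism $X\to T$ is affine and is an isomorphism over $T\setminus D$. The morphism $W_A\to X$ is a formal isomorphism along the preimage of $D$.
\item The scheme $X$ is noetherian, integral, and regular.
\item If $k$ has characteristic zero, $T\setminus D$ is excellent, and $W_A\setminus E\to T\setminus D$ has regular fibres, then $X$ is excellent.
\end{enumerate}
\end{prop}
\begin{proof}
The element $t$ is a nonzerodivisor on $Q$ and on $C$. As $C$ is the kernel of $P[1/t]\to Q[1/t]/Q$, its formation commutes with localization, and $X$ is well defined. Clearly $C[1/t]=P[1/t]$. The map $C/t^mC\to Q/t^mQ$ is injective by \eqref{eq:C}. By (a), $P\to Q/tQ$ is surjective, hence so is $P\to Q/t^mQ$. Thus $C/t^mC\cong Q/t^mQ$ for all $m$, which proves (1).

We claim that $C\to Q$ is flat. If $N$ is a $C/tC$-module and $i>0$, then
\[
\Tor_i^C(Q,N)=\Tor_i^{C/tC}(Q/tQ,N)=0.
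\]
By extensions and direct limits, the same vanishing holds for every $t$-power torsion module. It holds for every $C[1/t]$-module by (b). For arbitrary $N$, the kernel and cokernel of $N\to N[1/t]$ are $t$-power torsion, and the claim follows.

Consequently $C\to Q\times P[1/t]$ is faithfully flat. Its target is noetherian and regular, so $C$ is too. The integral scheme $T\setminus D$ is dense in $X$, and we obtain (2).

For (3), the fibres of $C\to Q\times P[1/t]$ are regular: over a prime containing $t$ the fibre is a field. In characteristic zero they are therefore geometrically regular. The target is a G-ring, so $C$ is a G-ring \cite[Thm.~32.2]{mats}. Let $C'$ be a domain of finite type over $C$. If $t=0$ in $C'$, then $C'$ is of finite type over $k$. Otherwise $C'[1/t]$ is nonzero and excellent. In both cases $\spec C'$ has a nonempty regular open subset. By Nagata's criterion \cite[Thm.~24.4]{mats}, every $C$-algebra of finite type has open regular locus. Finally, $C$ is universally catenary because it is regular.
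\end{proof}

\section{Transverse leaves}\label{sec:leaves}
We will verify the flatness hypothesis of Proposition \ref{prop:glue} with a Jacobian criterion.

\begin{lem}\label{lem:jac}
Fix a local homomorphism $\rho\colon R\to S$ of regular local rings and a regular system of parameters $f_1,\dots,f_r$ of $R$. Suppose that there are derivations $\delta_j$ of $S$ such that the matrix $(\delta_j\rho(f_i))$ has rank $r$ modulo $\m_S$. Then $\rho$ is flat with regular closed fibre.
\end{lem}
\begin{proof}
The $\rho(f_i)$ are linearly independent in $\m_S/\m_S^2$. Thus they form a regular sequence with regular quotient. The Koszul complex gives $\Tor_1^R(R/\m_R,S)=0$, and the local criterion for flatness applies.
\end{proof}

\begin{lem}\label{lem:forms}
Suppose that $k$ has characteristic zero. Fix a local ring $R$ of a smooth $k$-variety, a local $k$-homomorphism $\rho\colon R\to A$, and $\theta_1,\dots,\theta_c\in\Omega_{R/k}$. Assume that the map
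\[
\Omega_{R/k}\otimes_RA\to \bigoplus_j A\,dx_j,\qquad df\mapsto\sum_j\partial_j\rho(f)\,dx_j,
\]
is surjective, with kernel generated by the $\theta_i$. Let $\q$ be a prime of $A$ and put $\p=\rho^{-1}(\q)$. If the $\theta_i$ are linearly independent in $\Omega_{\kappa(\p)/k}$, then $R_\p\to A_\q$ is flat with regular closed fibre.
\end{lem}
\begin{proof}
Let $f_1,\dots,f_r$ be a regular system of parameters of $R_\p$. The $df_i$ form a basis of the kernel of $\Omega_{R/k}\otimes\kappa(\p)\to\Omega_{\kappa(\p)/k}$. Hence $df_1,\dots,df_r,\theta_1,\dots,\theta_c$ are independent over $\kappa(\p)$, and remain so over $\kappa(\q)$. The images of the $df_i$ in $\bigoplus_j\kappa(\q)\,dx_j$ are therefore independent. Now apply Lemma \ref{lem:jac}.
\end{proof}

The next result supplies a leaf together with an infinitesimal deformation of it. We abbreviate $(x_1,\dots,x_n)$ to $x$.

\begin{prop}\label{prop:leaf}
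There is a local domain $B$ containing $k[x]$, an element $z\in B$, and a local $k[x]$-homomorphism $\rho\colon B\to A$ with the following properties.
\begin{enumerate}
\item The scheme $\spec B\setminus V(x)$ is regular and excellent, of dimension at most $n$.
\item The morphism $\spec A\setminus\{\m\}\to\spec B\setminus V(x)$ is flat with regular fibres.
\item There is a local $k$-algebra $\Lambda$ with residue field $k$ whose maximal ideal consists of nilpotents, a nonzero nilpotent $\epsilon\in\Lambda$, and a $k[x]$-homomorphism $\sigma\colon B\to A\otimes_k\Lambda$ lifting $\rho$, such that $\sigma(z)=\rho(z)+\epsilon$.
\item If $k$ has characteristic $p>0$, then $B=B^p[x]$.
\end{enumerate}
\end{prop}
\begin{proof}[Proof in characteristic zero]
Choose distinct prime numbers $\ell_1,\dots,\ell_n$. Put
\[
B=k[x,z]_{(x,z)},\qquad \rho(z)=\sum_{j=1}^n\sum_{m\geq0}\frac{\ell_j^m x_j^{2m+1}}{2m+1},\qquad \theta=dz-\sum_{j=1}^n\frac{dx_j}{1-\ell_jx_j^2}.
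\]
Property (1) is clear, and (3) holds with $\Lambda=k[\epsilon]/(\epsilon^2)$. For (2), by Lemma \ref{lem:forms} it suffices to show that $\theta\neq0$ in $\Omega_{\kappa(\p)/k}$ for every nonmaximal prime $\p$ of $B$.

Suppose otherwise. Then $\theta$ vanishes on a smooth dense open subset of the positive-dimensional subvariety of $\Aff^{n+1}_k$ defined by $\p$. Hence it is defined and vanishes on some smooth connected locally closed curve in $\Aff^{n+1}_{\bar k}$. On the smooth completion of this curve,
\[
dz=\sum_{j=1}^n\frac{1}{2\sqrt{\ell_j}}\,\frac{du_j}{u_j},\qquad\text{where } u_j=\frac{1+\sqrt{\ell_j}\,x_j}{1-\sqrt{\ell_j}\,x_j}.
\]
Taking the residue at a point $P$ gives $\sum_j\ord_P(u_j)/\sqrt{\ell_j}=0$. The numbers $1/\sqrt{\ell_j}$ are linearly independent over $\Q$, so the $u_j$ have no zeros or poles. Thus all $x_j$ are constant on the curve, and so is $z$. This is absurd.
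\end{proof}

\begin{proof}[Proof in characteristic $p>0$]
For $i\geq0$, put $a_i=x_j$ if $i=m^2$ with $m\geq1$ and $m\equiv j\pmod n$, and put $a_i=0$ otherwise. Define
\[
R_i=k[x,z_i]_{(x,z_i)},\qquad z_i=a_i+z_{i+1}^p,\qquad B=\bigcup_iR_i,\qquad z=z_0.
\]
Thus $R_{i+1}=R_i[z_{i+1}]/(z_{i+1}^p-z_i+a_i)$. The ring $B$ is flat over each $R_i$, and $\spec B\to\spec R_i$ is a homeomorphism. Set $\Lambda=k[\epsilon^{1/p^\infty}]/(\epsilon^2)$ and
\[
\rho(z_i)=\sum_{l\geq i}a_l^{p^{l-i}},\qquad \sigma(z_i)=\rho(z_i)+\epsilon^{1/p^i}.
\]
These formulas respect the relations and give (3). The ring $B^p[x]$ contains $k$ and all $z_i$. If $f\in B^p[x]$ is a unit of $B$, then $f^{-1}=f^{p-1}f^{-p}\in B^p[x]$. This proves (4).

Fix a prime $\p$ of $B$ and an index $j$ with $x_j\notin\p$. Put $\p_i=\p\cap R_i$ and $\kappa_i=\kappa(\p_i)$. Each extension $\kappa_{i+1}=\kappa_i(z_{i+1})$ has degree $1$ or $p$. We claim that the degree is $p$ for all large $i$.

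Suppose first that $\kappa_i=\kappa_0$ for all $i$. The image of $x_j$ in $B/\p$ is a nonzero nonunit, so it is transcendental over $k$. As $\kappa_0/k$ is finitely generated, there is a valuation $v\colon\kappa_0^\times\to\Z$, trivial on $k$, with $v(x_j)<0$. Choose $c>0$ such that $z_0,x_1,\dots,x_n$ all have value at least $-c$. By induction, $v(z_i)\geq-c$ for all $i$. Choose $N$ with $p^N>c$, and then $i\geq N$ such that $a_i=x_j$ and $a_l=0$ for $0<|l-i|\leq N$. We have
\[
z_{i-N}=z_i^{p^N}\qquad\text{and}\qquad z_{i+1}=z_{i+1+N}^{p^N}.
\]
The values of these elements are multiples of $p^N$ and are at least $-c$, so they are nonnegative. Hence $x_j=z_i-z_{i+1}^p$ has nonnegative value, a contradiction.

So $[\kappa_{i+1}:\kappa_i]=p$ for some $i$. Then $z_{i+1}-a_{i+1}$ does not lie in $\kappa_i$, which contains $\kappa_{i+1}^p$. Therefore $[\kappa_{i+2}:\kappa_{i+1}]=p$, and the claim follows by induction.

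For such an $i$, the ring $B\otimes_{R_i}\kappa_i$ is the field $\kappa(\p)$. By flatness $B/\p_iB$ embeds in it, so $\p=\p_iB$. Thus every prime of $B[1/x_j]$ is finitely generated, and $B[1/x_j]$ is noetherian by Cohen's theorem. The ring $B_\p$ is regular, being flat over $(R_i)_{\p_i}$ with closed fibre a field. By (4), $B[1/x_j]$ is $F$-finite. Noetherian $F$-finite rings are excellent \cite[Thm.~2.5]{kunz}, so (1) holds.

Finally, let $f_1,\dots,f_r$ be a regular system of parameters of $B_\p$. Since $k$ is perfect, the $df_l$ are independent in $\Omega_{B/k}\otimes\kappa(\p)$ \cite[Thms.~25.2 and 26.9]{mats}. By (4) we may write $df_l=\sum_jb_{lj}\,dx_j$ with $b_{lj}\in B_\p$, and $(b_{lj})$ has rank $r$ modulo $\p$. If $\q$ is a prime of $A$ over $\p$, then $\partial_j\rho(f_l)=\rho(b_{lj})$ in $A_\q$. Lemma \ref{lem:jac} gives (2).
\end{proof}

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:AB}
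Fix $B$, $z$, $\rho$, $\Lambda$, $\epsilon$, and $\sigma$ as in Proposition \ref{prop:leaf}.

\begin{proof}[Proof of Theorem \ref{thm:A}(1) and (2)]
Put $T=W\times_{\Aff^n_k}\spec B$, let $D$ be the preimage of $E$, and let $g\colon W_A\to T$ be induced by $\rho$. Then $T\setminus D=\spec B\setminus V(x)$, and the hypotheses of Proposition \ref{prop:glue} hold. We obtain an integral regular noetherian scheme $X$ and an affine morphism $X\to W$. Both $W_A\to X$ and $W_A\to W$ are formal isomorphisms along $E$, so $X\to W$ is one as well. The local rings of $X$ at closed points of $E$ have dimension $n$, and $\dim(X\setminus E)\leq n$. Thus $\dim X=n$. In characteristic zero, $X$ is excellent by Proposition \ref{prop:glue}(3).

The $j$th standard chart of $W$ has coordinates $y_j=x_j$ and $y_l=x_l/x_j$ for $l\neq j$. Its preimages in $W_A$ and in $X$ are the spectra of
\begin{equation}\label{eq:charts}
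Q_j=A\otimes_{k[x]}k[y]\qquad\text{and}\qquad C_j=\{f\in B[1/x_j]:\rho(f)\in Q_j\}.
\end{equation}
Suppose that $k$ has characteristic $p>0$. The monomials $y^\alpha$, with $0\leq\alpha_l<p$, form a basis of $Q_j$ over $Q_j^p$. By Proposition \ref{prop:leaf}(4), any $f\in C_j$ can be written as $\sum_\alpha c_\alpha^py^\alpha$ with $c_\alpha\in B[1/x_j]$. Since $\rho(f)\in Q_j$, uniqueness of coefficients gives $\rho(c_\alpha)\in Q_j$, that is, $c_\alpha\in C_j$. Hence $C_j$ is $F$-finite, and so excellent \cite[Thm.~2.5]{kunz}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:A}(3) and \ref{thm:B}]
Let $n=\dim Y_0$, let $\fa$ be the ideal that is blown up, and let $y_0$ be the point of $V(\fa)$. We may assume that $Y_0$ is affine. The fibre of $X_0$ over $y_0$ is projective of dimension $n-1$. By graded Noether normalization, for some $r\geq1$ there are $x_1,\dots,x_n\in\fa^r$ that generate the invertible sheaf $\fa^r\Orb_{X_0}$ along this fibre. After shrinking $Y_0$ they generate it everywhere. They define a morphism $X_0\to W$ under which $E$ pulls back to $rZ$. Put
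\[
X_1=X_0\times_WX.
\]
This scheme is of finite type over $X$, so it is excellent. The morphism $X_1\to X_0$ is affine and is a formal isomorphism along $Z$. In particular, $X_1$ has an ample line bundle. When $Y_0=\Aff^n_k$ and $\fa=(x)$ we take $X_0=W$ and $X_1=X$, so the rest of the argument proves both statements.

Suppose that $U$ is an \'etale neighbourhood of $Z$ in $X_1$, and that $f\colon U\to Y$ is locally of finite type and maps $Z$ to a point.

\emph{Step 1: reduction to an affine target.} Take the completed local ring of $Y_0\otimes_k\bar k$ at a point over $y_0$, divide by a minimal prime, and normalize. This gives a complete normal local domain $A'$ of dimension $n$ with residue field $\bar k$. The $x_j$ define a local homomorphism $A\to A'$. Let $W'$ be the blow-up of $\spec A'$ along $\fa A'$, and let $E'$ be its reduced closed fibre. It is connected because $A'$ is normal, so $\Gamma(E',\Orb)=\bar k$. The morphisms $W'\to X_0$ and $W'\to W_A\to X$ define $g'\colon W'\to X_1$. This morphism sends $E'$ into $Z$, so $g'|_{E'}$ lifts to $U$.

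The resulting morphism $E'\to Y$ has a single point as image. As $Y$ is quasi-separated, this point lies in a locally closed subspace that is a scheme. Since $E'$ is reduced, the morphism factors through the residue field of the point, and hence through $E'\to\spec\bar k$. It therefore lifts to an \'etale affine chart $\spec S\to Y$. The scheme
\[
U'=U\times_Y\spec S
\]
is \'etale over $X_1$ and locally of finite type over $S$, and $g'|_{E'}$ lifts to it. On a proper scheme over a henselian local ring, an \'etale sheaf of sets has the same sections as its restriction to the closed fibre \cite[Exp.~XII, \S5]{sga4}. Thus $g'$ lifts to a morphism $\tilde g\colon W'\to U'$.

\emph{Step 2: deformation away from the closed fibre.} Put $W^\circ=W'\setminus E'$, the punctured spectrum of $A'$, and put $W^\circ_\Lambda=W^\circ\otimes_k\Lambda$. The homomorphism $\sigma$ defines a morphism
\[
W^\circ_\Lambda\to\spec B\setminus V(x)=X\setminus E.
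\]
It is a morphism over $W$ because $\sigma$ is $k[x]$-linear. Together with $W^\circ_\Lambda\to W^\circ\to X_0$, it gives an extension $W^\circ_\Lambda\to X_1$ of $g'|_{W^\circ}$. The closed immersion $W^\circ\to W^\circ_\Lambda$ is surjective and $U'\to X_1$ is \'etale. Hence this extension lifts to a morphism $W^\circ_\Lambda\to U'$ extending $\tilde g|_{W^\circ}$ \cite[18.1.2]{ega}. Since $A'$ is normal of dimension at least $2$,
\begin{equation}\label{eq:hartogs}
\Gamma(W^\circ_\Lambda,\Orb)=A'\otimes_k\Lambda.
\end{equation}

\emph{Step 3: the poles are bounded.} Choose a generic point $\eta$ of $E'$ and a discrete valuation ring $V$ of $L'=\Frac A'$ dominating $\Orb_{W',\eta}$. Choose an affine open $\spec C'\subseteq U'$ that contains $\tilde g(\eta)$ and maps into one of the charts $\spec C_j$ of \eqref{eq:charts}. Put $t=x_j$. Then $tV=\m V$ is a nonzero proper ideal of $V$.

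Restricting the lift from Step 2 to the generic point gives a homomorphism
\[
\sigma'\colon C'\to L'\otimes_k\Lambda.
\]
Its reduction $C'\to L'$ takes values in $V$. By \eqref{eq:hartogs}, $\sigma'(S)\subseteq V\otimes_k\Lambda$. Write $C'=S[c_1,\dots,c_s]$ and $\sigma'(c_i)=v_i+e_i$, with $v_i\in V$ and $e_i$ nilpotent. The ring $(V\otimes_k\Lambda)[e_1,\dots,e_s]$ is a finite $V\otimes_k\Lambda$-module. Hence there is an integer $N$ such that
\begin{equation}\label{eq:bounded}
\sigma'(C')\subseteq t^{-N}V\otimes_k\Lambda.
\end{equation}

\emph{Step 4: the poles are unbounded.} For $m\geq1$, choose $h_m\in k[x]$ with $\rho(z)-h_m\in\m^m$. Then $(z-h_m)/t^m$ lies in $C_j$. On the image of $C_j$ the map $\sigma'$ is induced by $\sigma$, so
\[
\sigma'\Bigl(\frac{z-h_m}{t^m}\Bigr)=\frac{\rho(z)-h_m}{t^m}\otimes1+\frac1{t^m}\otimes\epsilon.
\]
As $1$ and $\epsilon$ are linearly independent over $k$, this contradicts \eqref{eq:bounded} for $m>N$.
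\end{proof}

\section{Adjunction with the Cartier operator}\label{sec:cartier}
In this section $k$ has characteristic $p>0$, $A=k[[x,y]]$, and $L=\Frac A$. Fix a field $K$ with $k\subseteq K\subseteq L$, and assume that $K$ has a $p$-basis $(a,b)$ which is also a $p$-basis of $L$. For each power $q$ of $p$, the fields $K$ and $L^q$ are then linearly disjoint over $K^q$. Our aim is to find generators of $\m$ in $K$.

Order $\Z^2$ by the sum $i+j$ of the coordinates, breaking ties by one of the two coordinates. Our arguments apply to either choice. For $0\neq f\in A$, let $\nu(f)\in\N^2$ be the least exponent $(i,j)$ of a monomial $x^iy^j$ in $f$. This extends to a valuation of $L$. For a $k$-subspace $N\subseteq A$, write $\nu(N)$ for the set of values of its nonzero elements. The $\m$-adic closure of $N$ has the same set of values. We will often use successive approximation: if $e_\alpha\in N$ has value $\alpha$ for each $\alpha\in\nu(N)$, then every $f\in N$ is a convergent $k$-linear combination of the $e_\alpha$ with $\alpha\geq\nu(f)$.

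A \emph{$K$-line} is a one-dimensional $K$-subspace $M\subseteq L$. Products of $K$-lines are $K$-lines. Put
\[
\Gamma(M)=M\cap A,\qquad S(M)=\nu(\Gamma(M)),\qquad \Delta(M)=\operatorname{conv}\Bigl(\bigcup_{m\geq1}\tfrac1mS(M^m)\Bigr).
\]
We say that $M$ \emph{has level} $d\geq0$ if $S(M)$ contains all $(i,j)\in\N^2$ with $i+j\in\{d,d+1\}$. If some $M$ has level $0$, then $K$ contains generators of $\m$: divide elements of $\Gamma(M)$ with values $(1,0)$ and $(0,1)$ by one with value $(0,0)$.

Let $\omega$ be the $K$-line defined by $\omega\,dx\wedge dy=K\,da\wedge db$.

\begin{lem}\label{lem:adj}
Fix a $K$-line $M$ of some level $d$. If $\alpha\in\Z^2$ is an interior point of $\Delta(M)$, then $\alpha-(1,1)\in S(\omega M)$.
\end{lem}
\begin{proof}
The Cartier operator on $2$-forms of $L$ sends $\sum_{0\leq i,j<p}c_{ij}^pa^ib^j\,da\wedge db$ to $c_{p-1,p-1}\,da\wedge db$. It preserves $K\,da\wedge db$ and is independent of the choice of $p$-basis \cite[Thm.~7.2]{katz}. For $q=p^e$, write its $e$th iterate as $f\,dx\wedge dy\mapsto\Phi_q(f)\,dx\wedge dy$. Then $\Phi_q(g^qf)=g\Phi_q(f)$, and on $A$ we have
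\[
\Phi_q\Bigl(\sum c_{ij}x^iy^j\Bigr)=\sum c_{qi+q-1,\,qj+q-1}^{1/q}\,x^iy^j.
\]
Thus $\Phi_q$ maps $\Gamma(\omega M^q)$ to $\Gamma(\omega M)$. It sends an element with value $q\alpha-(1,1)$ to one with value $\alpha-(1,1)$. It remains to find an element of the first kind.

Choose $s_0,s_1,s_2\in\Gamma(M)$ with values $(d,0)$, $(d+1,0)$, $(d,1)$. By considering values modulo $p$, we see that $(s_1/s_0,s_2/s_0)$ is a $p$-basis of $L$. Hence
\[
J=\det\begin{pmatrix}s_0&s_1&s_2\\ \partial_xs_0&\partial_xs_1&\partial_xs_2\\ \partial_ys_0&\partial_ys_1&\partial_ys_2\end{pmatrix}=s_0^3\,\frac{\partial(s_1/s_0,s_2/s_0)}{\partial(x,y)}
\]
is a nonzero element of $\Gamma(\omega M^3)$.

The semigroup $\{(m,\gamma):m\geq1,\ \gamma\in S(M^m)\}$ has a finitely generated subsemigroup $\Sigma$ which generates the group $\Z^3$ and whose cone has $(1,\alpha)$ in its interior. Such a semigroup contains a translate of the set of all lattice points of its cone \cite[\S1]{kk}. So, for large $q$,
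\[
q\,(1,\alpha)-\bigl(3,\nu(J)+(1,1)\bigr)\in\Sigma.
\]
If $s\in\Gamma(M^{q-3})$ realizes this point, then $Js$ is the required element.
\end{proof}

Lemma \ref{lem:adj} will lower the level by one, except in a borderline case that we treat now. For integers $0\leq c\leq w$, put
\[
\Pi(c,w)=\{(i,j)\in\N^2: i\leq w,\ i+j\geq c\}.
\]
The $m$-fold sum of $\Pi(c,w)$ is $\Pi(mc,mw)$, as one sees by dividing the first coordinate into $m$ nearly equal parts.

\begin{lem}\label{lem:strip}
Fix $d\geq1$ and put $w=d+1$. Let $M$ be a $K$-line with $\Pi(d,w)\subseteq S(M)$ and $\Delta(M)\subseteq\{i\leq w\}$. Then $M$ has level $0$.
\end{lem}
\begin{proof}
Let $V_1$ and $V_2$ be the closures of $\Gamma(M)\cap\m^d$ and $\Gamma(M^2)\cap\m^{2d}$. Then $V_1V_1\subseteq V_2$, $\nu(V_1)=\Pi(d,w)$, and $\nu(V_2)=\Pi(2d,2w)$.

\emph{Step 1: there is $u\in A$ with $\nu(u)=(0,1)$ and $uV_1\subseteq V_1$.} Choose $s,s',f\in V_1$ with values $(0,d)$, $(w,0)$, $(0,d+1)$. Consider $(i,j)\in\Pi(2d,2w)$ with $i+j\geq2d+1$. It lies in $\nu(sV_1)$ if $i\leq w$, and in $\nu(s'V_1)$ if $i\geq w$. In particular, $\nu(s'f)\in\nu(sV_1)$. Successive approximation gives
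\[
s'f=sf'+s'f'',\qquad f',f''\in V_1,\qquad \nu(f'')>\nu(f),
\]
where $\nu(0)=\infty$. A common factor of $s$ and $s'$ has value $(0,0)$, so they are coprime in $A$. Hence $u=(f-f'')/s=f'/s'$ lies in $A$, and $\nu(u)=(0,1)$.

The subspace $\{g\in A: sg,\,s'g\in V_2\}$ contains $V_1$. Its values satisfy $i+j\geq d$ by the first condition and $i\leq w$ by the second. By successive approximation it equals $V_1$. If $g\in V_1$, then $s(ug)=(f-f'')g$ and $s'(ug)=f'g$ lie in $V_2$. Thus $ug\in V_1$.

\emph{Step 2: some element of $K\cap A$ has value $(0,1)$.} Fix a power $q>w$ of $p$. For $0\leq i\leq w$ and $0\leq l<q$, choose $e_{il}\in\Gamma(M)$ with value $(i,\max(d-i,0)+l)$. The values of the elements $u^{qm}e_{il}\in V_1$, for $m\geq0$, exhaust $\Pi(d,w)$. So the $e_{il}$ generate $V_1$ over $k[[u^q]]$. Choose $e\in\Gamma(M)$ with value $(0,d+q)$ and write
\[
e=\sum_{i,l}c_{il}^q\,e_{il},\qquad c_{il}\in k[[u]].
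\]
The values of the $e_{il}$ are distinct modulo $q\Z^2$. Therefore the $e_{il}$ are independent over $L^q$, and $\nu(c_{00})=(0,1)$. Now $e$ and the $e_{il}$ lie in one $K$-line and are dependent over $L^q$. By linear disjointness they are dependent over $K^q$. Uniqueness of the coefficients gives $c_{00}\in K$. From now on, we write $u$ for $c_{00}\in K\cap A$.

\emph{Step 3: division by $u$.} Suppose that $\Pi(c,w)\subseteq S(M)$ for some $1\leq c\leq d$. We show that $\Pi(c-1,w)\subseteq S(M)$; the lemma then follows by induction. Put
\[
N_m=\Gamma(M^m)\cap\m^{mc},\qquad N_m^+=\Gamma(M^m)\cap\m^{mc+1},
\]
and use a bar for images in $A/uA\cong k[[\tau]]$. We have $\nu(N_m)=\Pi(mc,mw)$ and $uN_m\subseteq N_m^+$. The set $\nu(N_m^+)\setminus\nu(uN_m)$ consists of the points $(i,0)$ with $mc<i\leq mw$. Finite-dimensional subspaces of $k[[\tau]]$ are closed, so successive approximation gives
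\[
\dim_k\overline{N_m^+}\leq m(w-c).
\]

The map $N_1\to\m^c/\m^{w+1}$ is surjective and $w>c$. Hence there is $g\in N_1^+$ with $\bar g\neq0$. Suppose that $\overline{N_1}$ contains $\delta$ independent elements, which we may take to have distinct orders. Their $m$-fold products have at least $m(\delta-1)+1$ distinct orders. Multiplying by $\bar g$, we obtain
\[
m(\delta-1)+1\leq\dim_k\overline{N_{m+1}^+}\leq(m+1)(w-c)
\]
for all $m$. Thus $\delta\leq w-c+1$, and the surjection $\overline{N_1}\to(\tau^c)/(\tau^{w+1})$ is bijective. In other words,
\[
N_1\cap(uA+\m^{w+1})\subseteq uA.
\]
Let $G$ be a monomial of degree $c-1$. Choose $f\in N_1$ with $f\equiv uG\pmod{\m^{w+1}}$. Then $f/u\in\Gamma(M)$ and $f/u\equiv G\pmod{\m^w}$. Hence $\nu(G)\in S(M)$.
\end{proof}

\begin{prop}\label{prop:gens}
Suppose that some $K$-line $M$ has a level $d$ and that $\Delta(M)$ is unbounded. Then $\m$ is generated by two elements of $K\cap A$.
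\end{prop}
\begin{proof}
Replacing $(M,d)$ by $(M^2,2d)$, we may assume that $\Delta(M)$ contains $(d+2,0)$ and $(0,d+2)$. The closure of $\Delta(M)$ is an unbounded closed convex subset of $\R_{\geq0}^2$, with the same interior as $\Delta(M)$. So it has a recession direction $v=(v_1,v_2)$ with $v_1,v_2\geq0$ and $v_1+v_2=1$. Interchanging $x$ and $y$ if necessary, we may assume that $v_1<1$. Thus $M$ satisfies the following condition.
\begin{enumerate}
\item[$(*_d)$] The line $M$ has level $d$, and $v$ is a recession direction of $\overline{\Delta(M)}$. If $v_1=0$, then either $\Delta(M)\not\subseteq\{i\leq d+1\}$ or $\Pi(d,d+1)\subseteq S(M)$.
\end{enumerate}
We show by induction on $d$ that $(*_d)$ implies the existence of a line of level $0$. We may suppose that $d\geq1$. Note that $\Delta(M)$ contains the trapezoid $\{d\leq i+j\leq d+1\}\cap\R^2_{\geq0}$.

Suppose that $v_1>0$. Let $H$ be the open segment joining $(d+1,0)$ to $(0,d+1)$. Every point of $H+\R_{\geq0}v$ is interior to $\Delta(M)$. Since $0<v_1<1$, this half-strip contains all lattice points with $i,j\geq1$ and $i+j\in\{d+1,d+2\}$. It also contains a lattice point on every line $i+j=m$ with $m\in\Z$ and $m\geq d+1$. By Lemma \ref{lem:adj}, $\omega M$ has level $d-1$, and $S(\omega M)$ contains a sequence tending to infinity in the direction $v$. So $\omega M$ satisfies $(*_{d-1})$.

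Suppose that $v_1=0$. If $\Delta(M)\subseteq\{i\leq d+1\}$, then Lemma \ref{lem:strip} finishes the proof. Otherwise, $\overline{\Delta(M)}$ contains both the region
\[
\{0\leq i\leq d+1,\ j\geq0,\ i+j\geq d\}
\]
and a point with $i>d+1$. Hence every lattice point with $1\leq i\leq d+1$, $j\geq1$, and $i+j\geq d+1$ is interior. By Lemma \ref{lem:adj}, $\Pi(d-1,d)\subseteq S(\omega M)$. Again $\omega M$ satisfies $(*_{d-1})$.
\end{proof}

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}
In this section $n=2$.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Let $I$ be the ideal of $E$. It suffices to find two functions generating $I$ on an open neighbourhood $U$ of $E$. Indeed, their classes form a basis of $\Gamma(E,I/I^2)=\Gamma(\PP^1_k,\Orb(1))$. The resulting morphism $U\to W$ then induces an isomorphism on the graded algebras of the ideals of $E$, so it is a formal isomorphism.

The scheme $X$ is regular along $E$ and excellent. After shrinking it, we may assume that it is regular and integral. Let $K$ be its function field. The first-order neighbourhood $2E$ is proper over $k$. Hence finitely many sections of a power of the ample line bundle define a morphism $\phi\colon X\to\PP^N_k$ which is a closed immersion on $2E$. Any given finite subset of $K$ can be included among the ratios of these sections.

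\emph{Case 1: $\trdeg_kK\leq2$.} Let $S$ be the normalization of the closure of $\phi(X)$. Then $\phi$ lifts to $\psi\colon X\to S$, which is again a closed immersion on $2E$. For a closed point $P\in E$, the map $\widehat\Orb_{S,\psi(P)}\to\widehat\Orb_{X,P}$ is surjective. Its source is a domain of dimension at most $2$ and its target has dimension $2$, so it is an isomorphism. Thus $E$ is an exceptional curve of the first kind on the projective surface $S$. By Castelnuovo's criterion \cite[Thm.~27.1]{lipman}, it arises by blowing up a regular point. Two parameters at that point pull back to generators of $I$ near $E$.

\emph{Case 2: $\trdeg_kK\geq3$.} We choose $\phi$ so that the closure of its image has dimension at least $3$. Since $I^m/I^{m+1}\cong\Orb(m)$ has no $H^1$, we have
\[
A:=\varprojlim_m\Gamma(X,\Orb_X/I^m)\cong k[[x,y]],\qquad \Gamma(X,I^m/I^l)=\m^m/\m^l\quad(l\geq m).
\]
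Let $V$ be the local ring of $X$ at the generic point of $E$. Then $A\subseteq\widehat V$, and the valuation of $\widehat V$ restricts to the $\m$-adic order. We view $K$ and $L=\Frac A$ as subfields of $\Frac\widehat V$.

A line bundle $\mathcal L$ of degree $0$ on $E$ has compatible trivializations on all infinitesimal neighbourhoods of $E$, by the same vanishing of $H^1$. These embed $\Gamma(X,\mathcal L)$ in $A$, with image in a one-dimensional $K$-subspace of $\Frac\widehat V$. Let $f\in V$ have polar divisor $D$ on $X$, and put $d=\deg D|_E\geq0$. Applying this observation to the sections $1$ and $f$ of $\Orb_X(D+dE)$ shows that $f\in L$. Thus $K\subseteq L$.

Since $V$ is excellent, $\Frac\widehat V$ is separable over $K$, and so is $L$. Hence $[K:K^p]\leq[L:L^p]=p^2$. Choose $a,b\in V$ congruent to $x,y$ modulo $I^2\widehat V$. They have values $(1,0)$ and $(0,1)$ under $\nu$, so they form a $p$-basis of both $K$ and $L$. We are in the situation of \S\ref{sec:cartier}.

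By Serre vanishing on $\PP^N_k$, the line bundle $\mathcal H=\phi^*\Orb(r)$ has surjective restriction map $\Gamma(X,\mathcal H)\to\Gamma(2E,\mathcal H)$ for large $r$. Let $d=\deg\mathcal H|_E$. Trivializing $\mathcal H(dE)$ as above embeds $\Gamma(X,\mathcal H)$ in $M\cap\m^d$ for some $K$-line $M$. The image surjects onto $\m^d/\m^{d+2}$, so $M$ has level $d$. Three ratios of elements of $\Gamma(M)$, with a common denominator, are algebraically independent. Therefore
\[
\#S(M^m)\geq\binom{m+3}{3}\qquad\text{for all } m.
\]
If $\Delta(M)$ were bounded, this number would be $O(m^2)$. So $\Delta(M)$ is unbounded, and Proposition \ref{prop:gens} gives two generators of $\m$ in $K\cap A$.

For $P\in E$, the $I$-adic completion of $\Orb_{X,P}$ lies between $A$ and $\widehat V$. It is faithfully flat over $\Orb_{X,P}$, so its intersection with $K$ is $\Orb_{X,P}$. Our two elements are therefore regular along $E$. They generate $I/I^2$, and so they generate $I$ near $E$.
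\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
Let $G$ be a simple complex abelian variety of dimension $4$, and put $R=\Orb_{G,0}$. Choose a basis $\theta_1,\dots,\theta_4$ of the invariant $1$-forms. These are closed, so $\theta_i=dl_i$ for a regular system of parameters $l_1,\dots,l_4$ of $\widehat R$. Let
\[
\rho\colon R\to\widehat R/(l_3,l_4)=A=\C[[x,y]],\qquad x=l_1,\quad y=l_2.
\]

We first show that $\spec A\setminus\{\m\}\to\spec R$ is flat with regular fibres. Fix a prime $\q\neq\m$ of $A$ and let $F$ be the residue field of $\rho^{-1}(\q)$. It is the function field of a positive-dimensional subvariety of $G$. The Jacobian of any curve in $G$ surjects onto $G$, so no nonzero invariant form vanishes on such a curve. Hence none vanishes in $\Omega_{F/\C}$.

Suppose that $\theta_3=f\theta_4$ in $\Omega_{F/\C}$ for some $f\in F$. Differentiating gives $df\wedge\theta_4=0$, so $df\in F\theta_4$. The field $F$ embeds in $\Frac(A/\q)$, which is $\Frac\C[[x,y]]$ or $\C((\tau))$. The derivatives with respect to $x,y$, or to $\tau$, annihilate $\theta_4$. They therefore annihilate $f$, and $f\in\C$. Then $\theta_3-f\theta_4$ is a nonzero invariant form vanishing in $\Omega_{F/\C}$, a contradiction. So $\theta_3$ and $\theta_4$ are independent, and Lemma \ref{lem:forms} applies.

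Choose a regular system of parameters $z_0,\dots,z_3$ of $R$ that is congruent to $l_1$, $l_2$, $l_3+l_1^2$, $l_4+l_2^2$ modulo the cube of the maximal ideal. Put $h_i=\rho(z_i)$, so that
\[
(h_0,h_1,h_2,h_3)\equiv(x,y,x^2,y^2)\pmod{\m^3}.
\]
The $z_i$ define an essentially \'etale morphism $\spec R\to\Aff^4_\C$, and $\Aff^4_\C\setminus\{0\}\to\PP^3_\C$ is smooth. Hence
\[
(h_0:h_1:h_2:h_3)\colon\spec A\setminus\{\m\}\to\PP^3_\C
\]
is flat with regular fibres.

Let $\ell=\{z_2=z_3=0\}$ and $\ell'=\{z_0=z_1=0\}$ be the indicated lines in $\PP^3_\C$. As $\m=(h_0,h_1)$, the last morphism extends to $W_A\to\PP^3_\C\setminus\ell'$. The elements $h_2,h_3$ generate $\m^2\Orb_{W_A}$ along $E$, and thus everywhere. So the preimage of $\ell$ is the Cartier divisor $E$. Let $T$ be the blow-up of $\PP^3_\C\setminus\ell'$ along $\ell$, with exceptional divisor $D$. We obtain $g\colon W_A\to T$ with $g^{-1}(D)=E$.

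The composite of $g$ with the separated morphism $(z_0:z_1)\colon T\to\PP^1_\C$ is the standard projection of $W_A$ for the parameters $h_0,h_1$. This projection is affine and restricts to an isomorphism on $E$. Thus $g$ is affine and $g|_E$ is a closed immersion. Proposition \ref{prop:glue} gives an integral regular excellent scheme $X$ on which $E$ is an exceptional curve of the first kind, with
\[
X\setminus E=\PP^3_\C\setminus(\ell\cup\ell').
\]
It has an ample line bundle because it is affine over $T$.

Let $U$ be an open neighbourhood of $E$ in $X$. It contains the image of $W_A$. A nonconstant rational function on $X$ has the form $F_1/F_2$, where $F_1$ and $F_2$ are coprime homogeneous polynomials of the same positive degree. The element $F_2(h_0,\dots,h_3)$ lies in $\m$, and hence in some prime $\q\neq\m$ of $A$. The image of $\q$ is a point of $U\setminus E$ on the hypersurface $F_2=0$, where $F_1/F_2$ is not regular. Thus $\Gamma(U,\Orb_X)=\C$.
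\end{proof}

\end{document}
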